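\documentclass{amsart}

\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Wedge}{\bigwedge\nolimits}
\newcommand{\ELS}{\mathrm{ELS}}
\newcommand{\OLS}{\mathrm{OLS}}
\newcommand{\OBC}{\mathrm{OBC}}

\begin{document}

\title{The online basis conjecture, one factor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n$ bases of an $n$-dimensional space arrive one by one, and
that each must be ordered on arrival so that the columns of the final
square are bases. Bollen and Draisma proved that this is possible if the
signed count of Latin squares of order $n$ is non-zero in the ground
field, and impossible for odd $n>2$ if the field has enough roots of
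unity. We give short proofs of both statements. The first comes down to
the distributive law in a ring where stacking rows is multiplication. For
the second we write down a vector that no column can accept.
\end{abstract}

\maketitle

\section{Background}

Throughout, $K$ is a field, $n$ is a positive integer, and $V=K^n$ has
standard basis $e=(e_1,\ldots,e_n)$. Our starting point is a conjecture
recorded in \cite{HR}.

\begin{conj}[Rota's basis conjecture]
Given $n$ bases $v_i=(v_{i1},\ldots,v_{in})$ of $V$, one can choose
$\pi_1,\ldots,\pi_n\in S_n$ so that every column of the array
$(v_{i,\pi_i(j)})_{ij}$ is a basis of $V$.
\end{conj}

When every $v_i$ equals $e$, the solutions correspond to the {\em Latin
squares} of order $n$, the arrays whose $n$ rows and $n$ columns are all
permutations of $[n]:=\{1,\ldots,n\}$. Multiplying the signs of all rows
and all columns gives the {\em sign} of the square. Let $\ELS(n)$ and
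$\OLS(n)$ count the squares of sign $1$ and $-1$, respectively. Alon and
Tarsi \cite{AT} conjectured that these numbers differ for every even $n$.
This is known, for instance, when $n=p+1$ \cite{Drisko} or $n=p-1$
\cite{Glynn} for an odd prime $p$. Rota's conjecture holds whenever
$\ELS(n)-\OLS(n)$ is non-zero in $K$; see \cite{HR,Onn}, and
\cite{Malkoun} for a derivation from a general identity on multilinear
forms.

\section{The online problem, main results}

Bollen and Draisma \cite{BD} asked what happens when the later rows are
hidden.

\begin{que}[Online basis conjecture, $\OBC_n(K)$]
Is there an algorithm that always finds permutations as in Rota's
conjecture, and that commits to $\pi_i$ having seen only
$v_1,\ldots,v_i$?
\end{que}

Their answer \cite[Theorems 2.2 and 2.3]{BD} has two halves, and we prove
both under the original hypotheses.

\begin{thm}[Bollen--Draisma] \label{thm:Even}
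Suppose that the integer $\ELS(n)-\OLS(n)$ is non-zero in $K$. Then
$\OBC_n(K)$ is true.
\end{thm}

\begin{thm}[Bollen--Draisma] \label{thm:Odd}
Suppose that $n\geq 3$ is odd, and that for each odd $m\leq n$ there is a
primitive $m$-th root of unity in $K$. Then $\OBC_n(K)$ is false.
\end{thm}

The original proof of Theorem~\ref{thm:Even} builds a chain of
hypersurfaces for the algorithm to avoid, computing their equations
recursively from co-morphisms. The shortest proof that we know of is
contained in Ercan's recent extension to bipartite graphs
\cite[Lemma 2.6]{ErcanA}; see also \cite[Lemma 7]{ErcanB}. It attaches to
each partial array a signed sum, over all completions, of products of
column determinants. At each step it uses that this sum is alternating in
the next row, and splits it according to the placement of that row.

In Section~\ref{sec:Even} we instead make the rows themselves elements of
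a ring. One element $D$ of this ring lies in the span of the orderings of
{\em every} basis, and the hypothesis says that $D^n\neq 0$. So the
factors of $D^n$ can be traded for rows, one at a time. No functions of
partial arrays have to be constructed, and alternation is checked once,
for a single row in isolation.

In Section~\ref{sec:Odd} we prove Theorem~\ref{thm:Odd}. Our first $n-1$
rows are those of \cite{BD}. The proof there goes on to compute normals to
the column spaces, evaluate a determinant formed from them, and count
dimensions. One explicit vector replaces these three steps.
Section~\ref{sec:Further} says more precisely what we owe to earlier work.

\section{Even dimensions} \label{sec:Even}

Let $\Wedge V$ be the exterior algebra of $V$, and let
$R:=(\Wedge V)^{\otimes n}$, with one tensor factor for each column. This
is an associative $K$-algebra under the factorwise product
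\[
(a_1\otimes\cdots\otimes a_n)(b_1\otimes\cdots\otimes b_n)
=(a_1\wedge b_1)\otimes\cdots\otimes(a_n\wedge b_n).
\]
A row $u=(u_1,\ldots,u_n)\in V^n$, ordered by $\pi\in S_n$, gives the
element $u^\pi:=u_{\pi(1)}\otimes\cdots\otimes u_{\pi(n)}$ of $R$.
Multiplying rows wedges together the entries of each column. Thus, with
$\omega:=(e_1\wedge\cdots\wedge e_n)^{\otimes n}\neq 0$,
\begin{equation} \label{eq:Stack}
v_1^{\pi_1}\cdots v_n^{\pi_n}
=\Bigl(\prod_{j=1}^n\det(v_{1,\pi_1(j)},\ldots,v_{n,\pi_n(j)})\Bigr)\,\omega,
\end{equation}
and the task is to make this product non-zero.

\begin{proof}[Proof of Theorem~\ref{thm:Even}]
Put $D:=\sum_{\pi\in S_n}\sgn(\pi)\,e^\pi$. For every $u\in V^n$ we have
\begin{equation} \label{eq:Span}
\sum_{\pi\in S_n}\sgn(\pi)\,u^\pi=\det(u)\,D,
\end{equation}
because the left-hand side is multilinear in $u_1,\ldots,u_n$, vanishes
when two of them coincide, and equals $D$ at $u=e$.

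Expand $D^n$ using \eqref{eq:Stack}. The term indexed by
$(\pi_1,\ldots,\pi_n)$ is zero unless $(\pi_i(j))_{ij}$ is a Latin square.
In that case the coefficients $\sgn(\pi_i)$ are its row signs and the
determinants are its column signs. Hence
\begin{equation} \label{eq:Power}
D^n=(\ELS(n)-\OLS(n))\,\omega\neq 0.
\end{equation}

The algorithm starts with this non-zero product $D\cdots D$. When the
basis $v_i$ arrives, the $i$-th factor $D$ is a linear combination of the
elements $v_i^\pi$, by \eqref{eq:Span}. By distributivity, that factor can
be replaced by one of them, say $v_i^{\pi_i}$, so that the product stays
non-zero. The algorithm makes this replacement and outputs $\pi_i$. After
$n$ steps the product is \eqref{eq:Stack}, so all columns are bases.
\end{proof}

\begin{re}
The role of parity is visible in $R$. Pure tensors $x,y\in V^{\otimes n}$
satisfy $x^2=0$ and $xy=(-1)^n yx$. So rows commute if $n$ is even and
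anticommute if $n$ is odd, and in the latter case already $D^2=0$.
\end{re}

\section{Odd dimensions} \label{sec:Odd}

We now choose the input, aiming for a non-zero vector that lies in the
span of every column before the last row is placed.

\begin{proof}[Proof of Theorem~\ref{thm:Odd}]
Suppose that some online algorithm always keeps the columns independent,
and give it $n-2$ copies of $e$. Each column then lacks two of the $e_i$,
and each $e_i$ is absent from two columns. Viewing a column as an edge
between the two indices that it lacks, we get a $2$-regular multigraph on
$[n]$. As $n$ is odd, one of its cycles has odd length $m$. Write
$j^+:=j+1$ for $j<m$ and $m^+:=1$. After renumbering coordinates and
columns, column $j\leq m$ lacks just $e_j$ and $e_{j^+}$, while all other
columns contain $e_1,\ldots,e_m$.

The next row consists of $e_{m+1},\ldots,e_n$ and the $m$ vectors
\[
u(\lambda):=(1,\lambda,\lambda^2,\ldots,\lambda^{m-1},0,\ldots,0),
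\qquad \lambda^m=1.
\]
It is a basis, by Vandermonde. Only the first $m$ columns can accept a
vector $u(\lambda)$, so column $j\leq m$ receives $u(\lambda_j)$, where
$\lambda_1,\ldots,\lambda_m$ are the $m$-th roots of unity in some order.
Since $m$ is odd, the roots other than $1$ fall into inverse pairs, and so
$\lambda_1\cdots\lambda_m=1$. Now take
\[
w:=(1,\ \lambda_1,\ \lambda_1\lambda_2,\ \ldots,\
\lambda_1\cdots\lambda_{m-1},\ 0,\ldots,0).
\]
For $j\leq m$, the $n-1$ independent vectors in column $j$ all lie in the
hyperplane $\{x\in V \mid x_{j^+}=\lambda_jx_j\}$, and therefore span it.
The vector $w$ lies in each of these hyperplanes; for $j=m$ this is the
equation $\lambda_1\cdots\lambda_m=1$. It also lies in the span of every
other column, as those contain $e_1,\ldots,e_m$. Hence a last basis
containing $w$ cannot be placed, a contradiction.
\end{proof}

\section{Further remarks} \label{sec:Further}

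First, the two identities in the proof of Theorem~\ref{thm:Even} are
known. The classical \eqref{eq:Span} also underlies \cite{Onn,Malkoun}.
Equation \eqref{eq:Power} is a form of Zappa's description \cite{Zappa} of
$\ELS(n)-\OLS(n)$ through the Cayley determinant of the tensor $D$. The
expression of Cayley determinants by $n$-th powers in a tensor product of
exterior algebras can be found in the work of Luque and Thibon
\cite[Section 2.1]{LT}. Our observation is that, once both identities are
read in $R$, the online theorem follows from them by distributivity alone.

Second, it is the proof that has become simpler; the strategy is not new.
For $x\in(\Wedge^kV)^{\otimes n}$, the coefficient of $\omega$ in
$xD^{n-k}$ is the value at $x$ of the function $F_k$ of \cite{BD}. Written
out, it is the signed sum over completions used in \cite{ErcanA,ErcanB}.
The multiplication of $R$ takes over the work of defining these functions
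and relating consecutive ones. Likewise, $w$ is a kernel vector for the
normals whose dependence is proved in \cite{BD}.

Third, the replacement argument does not need the array to be square. A
product of $k$ rows is non-zero in $R$ exactly when each of its columns is
independent. So whenever $D^k\neq0$, the last paragraph of the proof of
Theorem~\ref{thm:Even} arranges $k$ bases online in a $k\times n$-array
with independent columns.

\end{document}
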